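# Connectivity Labels for Color Faults: The Optimal Length for One Fault, and Beating $n^{1-1/2^f}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a connectivity labeling scheme for $f$ color faults, the vertices and colors of an edge- or vertex-colored $n$-vertex graph receive short labels. The labels of two vertices and of at most $f$ colors must reveal whether the vertices stay connected when these colors are deleted. Petruschka, Sapir and Tzalik showed that the optimal length lies between $\Omega(\sqrt n)$ and $O(\sqrt n\log n)$ bits for $f=1$, and between $\Omega(n^{1-1/(f+1)})$ and $\tilde O(n^{1-1/2^f})$ bits for every constant $f$.

We determine the length for one fault up to a constant factor: it is $\Theta(\sqrt{n\log n})$. For every constant $f\ge3$ we improve the upper bound by a polynomial factor, to $\tilde O(n^{1-1/t_f})$ bits with $t_f=4\cdot 1.9996^{f-2}$. Thus the base $2$ in the exponent is not optimal. For every constant $f$ we also raise the lower bound by a factor of $(\log n)^{1/(f+1)}$. The optimal exponent for $f\ge2$ remains open.

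## 1 Introduction

A fault-tolerant labeling scheme spreads a description of a graph over its elements, so that a query about a damaged copy of the graph can be answered from the few labels that the query mentions. Such schemes go back to Courcelle and Twigg [CT07]. For connectivity under individual faults they are now well understood. Dory and Parter [DP21] obtained randomized labels of polylogarithmic length for edge faults. After the derandomizations of [IEWM23, LPS25], Long, Pettie and Saranurak [LPS26] recently reached $O(\log^2n)$ bits deterministically, for any number of failing edges. For $f$ vertex faults, $\mathrm{poly}(f,\log n)$ bits suffice [PPP24].

This paper concerns *color faults*, where the edges or vertices are arbitrarily partitioned into colors and an entire color fails at once. Labels are given to vertices and to colors. A query $\langle u,v,F\rangle$, with $F$ a set of at most $f$ colors, asks whether $u$ and $v$ are connected in $G-F$.

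The problem was introduced by Petruschka, Sapir and Tzalik [PST24b]. For $f=1$ they gave labels of $O(\mathsf{bp}(G)\log n)$ bits and a lower bound of $\Omega(\mathsf{bp}(G))$, where $\mathsf{bp}(G)\le\sqrt n$ is the ball packing number of $G$. For constant $f\geq 2$ they proved the bounds $\tilde O(n^{1-1/2^f})$ and $\Omega(n^{1-1/(f+1)})$, and asked to close the gap. Substituting the labels of [LPS26] makes their scheme deterministic but leaves its exponent unchanged. To our knowledge, these were the best bounds known.

**Related Work on Colored Graphs.** Color faults have also been studied for spanners [PST24a, PPST25] and for distance preservers [PP25]. These works look for sparse subgraphs. We need only one result of that kind, a connectivity certificate (Lemma 2.1).

### 1.1 Our Results

Throughout, $f$ is a constant. The results hold for edge-colored and for vertex-colored multigraphs.

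#### 1.1.1 Single Color Fault ($f=1$)

**Theorem 1.1.** *The optimal worst-case label length for connectivity under one color fault is $\Theta(\sqrt{n\log n})$ bits. The upper bound is deterministic, and the lower bound holds also for randomized schemes that are correct with high probability.*

Hence neither of the earlier bounds was tight. The scheme of [PST24b] stores about $\sqrt n$ component names of $\log n$ bits each. We replace them with *pointers* of about $\sqrt{\log n}$ bits. Such pointers exist because each vertex can list in advance $2^{O(k)}$ regions of the graph where, whatever fails, its component is either contained or has $k$ chances to hit a random sample. The proof uses important cuts.

#### 1.1.2 $f$ Color Faults

**Theorem 1.2.** *For every $f\ge3$, there is a deterministic labeling scheme for connectivity under $f$ color faults with labels of $\tilde O(n^{1-1/t_f})$ bits, where $t_f=4\cdot1.9996^{f-2}$.*

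The numerical gain is small for small $f$; for example, $t_3=7.9984$. But it is polynomial in $n$ for every $f\ge3$, and the ratio $2^f/t_f$ grows exponentially with $f$.

The recursion of [PP22, PST24b] lets each small color store one entry for every tuple of large colors. We store an *index code* of this table instead. Decoding an entry requires some entries of *other* tuples, and the decoder recomputes these from data cached in the label of one large faulty color. This is the principle of coded caching [MN14]. To apply it, we construct connectivity labels that can be updated after faults using only the labels themselves.

**Theorem 1.3.** *For every $f\ge1$, connectivity labels for $f$ color faults require $\Omega\big(n^{1-1/(f+1)}(\log n)^{1/(f+1)}\big)$ bits. This holds even for randomized schemes with error probability $n^{-2}$ per query.*

Table 1 compares the bounds.

| No. faults | Upper bound [PST24b] | New upper bound | Lower bound [PST24b] | New lower bound |
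|---|---|---|---|---|
| $f=1$ | $O(\sqrt n\log n)$ | $O(\sqrt{n\log n})$ | $\Omega(\sqrt n)$ | $\Omega(\sqrt{n\log n})$ |
| $f=2$ | $\tilde O(n^{3/4})$ | no change | $\Omega(n^{2/3})$ | $\Omega(n^{2/3}\log^{1/3}n)$ |
| $f\ge3$ | $\tilde O(n^{1-1/2^f})$ | $\tilde O(n^{1-1/t_f})$ | $\Omega(n^{1-\frac1{f+1}})$ | $\Omega(n^{1-\frac1{f+1}}\log^{\frac1{f+1}}n)$ |

*Table 1: Worst-case label lengths, in bits.*

## 2 Preliminaries

**Conventions.** Logarithms are binary, $n$ is sufficiently large, and the notations $O(\cdot)$ and $\tilde O(\cdot)$ may hide dependence on $f$. We write $E_c$ for the set of edges of color $c$. Some edges may be *uncolored*, meaning that they never fail. A color with no edges gets a label saying so, and is ignored in queries.

A scheme is *deterministic* if its labels answer all queries correctly. We use the probabilistic method to show that such labels exist, and we do not analyze running times.

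**Sparsification.** The following lemma is a form of the connectivity certificates of [PST24a]. The proof follows Bodwin and Patel [BP19].

**Lemma 2.1.** *Let each edge of an $n$-vertex multigraph have at most two colors, and fail when one of them fails. Then some spanning subgraph with at most $2^{f+2}n$ edges has the same connected components as the whole graph after any failure of at most $f$ colors.*

*Proof.* Scan the edges. Keep $e$ if some set $F_e$ of at most $f$ colors spares $e$ and separates its endpoints in the graph of edges kept so far. A discarded edge is never needed, so components are preserved.

Now fail each color independently with probability $1/2$. Call a kept edge $e$ *lucky* if it survives and all of $F_e$ fails. This has probability at least $2^{-f-2}$. The lucky edges form a forest, since the last scanned edge $e$ of a lucky cycle would have its endpoints joined by earlier kept edges that avoid $F_e$. The bound follows by taking expectations. ∎

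**Vertex vs. Edge Colorings.** Given a vertex coloring, give each edge the colors of its two endpoints, apply Lemma 2.1, and split each remaining edge into two halves with one color each. This gives an edge-colored instance of size $O(n)$. So our upper bounds need only treat edge-colored graphs with $O(n)$ edges.

**Connected Inputs.** We may also assume that the graph is connected. Otherwise, join its components in a tree-like fashion by uncolored bridges, and store in each vertex label the identifier of its original component. A simple path between two vertices of one original component never uses a new bridge.

## 3 Single Color Fault

In this section we prove the upper bound of Theorem 1.1. The lower bound is the case $f=1$ of Theorem 1.3.

**Theorem 3.1.** *There is a deterministic labeling scheme for connectivity under one color fault with labels of $O(\sqrt{n\log n})$ bits.*

Replace each vertex of degree greater than $3$ by an uncolored path, with one node for each incident edge. This changes $n$ by a constant factor, so assume that $G$ is connected and has maximum degree $3$. Set
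$$\rho=\lceil\sqrt n\,\rceil,\qquad \kappa=\lceil\sqrt{\log n}\,\rceil .$$
Our target length is $O(\rho\kappa)$.

Partition the vertices into connected *pieces*, each with between $\rho$ and $3\rho$ vertices. To do so, root a spanning tree at a leaf, repeatedly cut off a lowest subtree with at least $\rho$ vertices, and merge the leftover into an adjacent piece. There are at most $\rho$ pieces, and each contains $O(\rho)$ edges. Fix a *landmark* vertex $r_p$ in each piece $p$.

### 3.1 A Locality Lemma

A vertex set $S$ has two kinds of *tokens*:

- one for each piece that meets $S$, *located* in that piece;
- one for each edge with exactly one endpoint in $S$, *located* in the piece of that endpoint.

**Lemma 3.2.** *There is an absolute integer constant $b$ such that for every vertex $v$ and integer $k\ge1$, there is a set $N_k(v)$ of at most $2^{bk}$ pieces with the following property. For every connected vertex set $S\ni v$, either all pieces that meet $S$ belong to $N_k(v)$, or at least $k$ tokens of $S$ are located in pieces of $N_k(v)$.*

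We use the standard bound on important cuts. In a digraph with source $v$ and sink $t$, call $W$ a *source set* if $v\in W$, $t\notin W$, and all of $W$ is reachable from $v$ inside $W$. Let $\mathrm{out}(W)$ be the number of arcs leaving $W$. A source set $W$ is *important* if $\mathrm{out}(W')>\mathrm{out}(W)$ for every source set $W'\supsetneq W$.

**Theorem 3.3** ([CFK+15, Chapter 8]). *At most $4^K$ important source sets $W$ have $\mathrm{out}(W)\le K$.*

*Proof of Lemma 3.2.* Replace each edge of $G$ by two opposite arcs. Add a sink $t$. For each piece $p$, add a node $x_p$, arcs $y\to x_p$ for all $y\in p$, and an arc $x_p\to t$. Vertices of $G$ now have out-degree at most $4$. Put $K=k+3$.

***Defining the set.*** Let $W$ be an important source set with $\mathrm{out}(W)\le K$. Any superset of $W$ avoiding $t$ has at least $\mathrm{out}(W)$ leaving arcs, as one sees by passing to its part reachable from $v$. By Menger's theorem, there are $\mathrm{out}(W)$ arc-disjoint paths from $W$ to $t$. Fix such a family $\mathcal P(W)$ of minimum total length. Each arc leaving $W$ is the first arc of exactly one of these paths, and no path returns to $W$.

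Let $\Pi(W)$ consist of the pieces that meet $W$, and the pieces $p$ whose arc $x_p\to t$ is used by $\mathcal P(W)$. A piece $p$ that meets $W$ contributes an arc leaving $W$, either some $y\to x_p$ or $x_p\to t$. Hence $|\Pi(W)|\le2K$.

Every vertex $y$ of $G$ on a path of $\mathcal P(W)$ lies in a piece of $\Pi(W)$. Otherwise, no path would visit the node $x_p$ of its piece, and finishing with $y\to x_p\to t$ would shorten the family.

Let $N_k(v)$ be the union of the sets $\Pi(W)$ over all these $W$. By Theorem 3.3, its size is at most $2K4^K=2^{O(k)}$.

***Finding the tokens.*** Suppose that $S$ contains a path $v=y_0,\dots,y_\ell$ that ends in a piece outside $N_k(v)$. Let $\mu_i$ be the minimum of $\mathrm{out}(W)$ over all sets $W\supseteq\{y_0,\dots,y_i\}$ avoiding $t$. This minimum is attained by a source set, and an inclusion-maximal source set attaining it is important. Therefore $\mu_\ell>K$.

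By the out-degree bound, $\mu_0\le4\le K$ and $\mu_{i+1}\le\mu_i+4$. So some $i$ has $k\le\mu_i\le K$. Let $W$ be an important source set attaining this $\mu_i$.

Take $\mu_i$ arc-disjoint paths from $\{y_0,\dots,y_i\}$ to $t$. Each leaves $W$ exactly once. From that arc onwards, reroute it along the corresponding path of $\mathcal P(W)$. We get at least $k$ arc-disjoint paths from $S$ to $t$ that visit only pieces of $\Pi(W)$.

On each path, take the first arc leaving $S\cup\{x_p:p\cap S\ne\emptyset\}$. It is either an edge of $G$ directed out of $S$, or an arc $x_p\to t$ with $p$ meeting $S$. These arcs give $k$ distinct tokens of $S$, all located in $\Pi(W)$. ∎

### 3.2 Our Scheme

**Names and Cells.** Fix a color $c$. For each piece $p$, number the components of $G-c$ that meet $p$ as $1,\dots,w_c(p)$. As $p$ is connected, $w_c(p)$ is at most one more than the number of $c$-edges inside $p$.

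A *cell* is a pair $(p,i)$ with $i\le w_c(p)$, and it identifies a component. The *name* of a component is its lexicographically first cell. We show how to compute the name of the component of $v$ in $G-c$ from the labels of $v$ and $c$. Comparing two names then answers a query.

**Light Colors.** Call $c$ *light* if $|E_c|\le\rho/\kappa$, and *heavy* otherwise. Light colors are handled through nearest colored ancestors, as in [PST24b].

Fix a rooted spanning tree, and let each vertex store its preorder number. A light color $c$ stores the name of the root's component. For each tree edge of color $c$, it also stores the preorder interval below that edge and the name of the component of its lower endpoint. The smallest stored interval containing $v$ identifies the component of $v$. If there is none, $v$ is in the root's component. This takes $O((\rho/\kappa)\log n)=O(\rho\kappa)$ bits.

There are $O(\rho\kappa)$ heavy colors. Number them consecutively, so that any set of heavy colors is described by $O(\rho\kappa)$ bits.

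**Tables.** For a heavy color $c$, put $k_c=\kappa\lceil|E_c|/\rho\rceil$. The components of $G-c$ have at most $\rho+3|E_c|$ tokens in total. Sample each token independently with probability $1/k_c$.

Each token determines a cell, given by its location and its component. The *table* of $c$ lists the cell of every sampled token, together with the name of its component. It has at most $4\rho/\kappa$ entries in expectation, so its expected length is $O(\rho\kappa)$.

Let $S$ be the component of $v$ in $G-c$. Define $k(v,c)$ as the least positive multiple $k$ of $k_c$ such that $N_k(v)$ contains all pieces meeting $S$, or contains the location of a sampled token of $S$. By Lemma 3.2,
$$\Pr[k(v,c)>jk_c]\le(1-1/k_c)^{jk_c}\le e^{-j},\qquad\text{so}\qquad \mathbb E[k(v,c)]\le2k_c. \tag{1}$$
For $k=k(v,c)$, the component $S$ has a cell $(p,i)$ with $p\in N_k(v)$ that is its name or is listed in the table. This cell and the table determine the name of $S$: look the cell up, and if it is not listed, it is the name.

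**Pointers.** Let $k_{\max}=\lfloor\log n/(4b)\rfloor$. The *directory* of $v$ lists the sets $N_k(v)$ for $k\le k_{\max}$. It takes $O(n^{1/4}\log n)$ bits.

Call $c$ *dense at $v$* if, for some $k$ with $\kappa\le k\le k_{\max}$, a piece of $N_k(v)$ contains at least $2^{2bk}$ edges of color $c$. The number of colors dense at $v$ is at most
$$\sum_{k\ge\kappa}2^{bk}\cdot O(\rho)\cdot 2^{-2bk}=O(\rho2^{-\kappa})=O(\rho/\log n). \tag{2}$$

The *pointer* of $(v,c)$ is a self-delimiting string, defined as follows. If $k=k(v,c)\le k_{\max}$ and $c$ is not dense at $v$, it consists of $k$, the position of $p$ in $N_k(v)$, and the number $i\le2^{2bk}$. Otherwise, it is the name of $S$ itself.

The pointer, the directory of $v$ and the table of $c$ determine the name of $S$. If $c$ is not dense at $v$, the pointer has $O(\min\{k(v,c),\log n\})$ bits.

***Labeling.*** For a vertex $v$ in piece $p$, let $C(v)$ be the set of heavy colors $c$ such that $|E_c|>\rho$, or $c$ appears inside $p$, or $c$ is dense at $r_p$.

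- *Label of a heavy color $c$:* its number and its table. If $|E_c|\le\rho$, it also stores for each piece $p$ the pointer of $(r_p,c)$, or a one-bit blank when $c$ is dense at $r_p$.
- *Label of a vertex $v\in p$:* its preorder number, the index of $p$, the directories of $v$ and $r_p$, the set $C(v)$, and the pointers of $(v,c)$ for all $c\in C(v)$.

***Answering queries.*** Let $c$ be heavy. If $c\in C(v)$, use the pointer of $(v,c)$. Otherwise the piece $p$ of $v$ has no $c$-edge, so $v$ is connected to $r_p$ in $G-c$. In this case the label of $c$ contains the pointer of $(r_p,c)$, and the label of $v$ contains the directory needed to read it.

***Length analysis.*** A color that stores landmark pointers has $k_c=\kappa$. By (1), the expected length of every heavy color's label is therefore $O(\rho\kappa)$. Condition the sample of each color on the event that this length is at most twice its expectation, which has probability at least $1/2$. The samples of different colors remain independent, and now $\mathbb E[k(v,c)]\le4k_c$.

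Fix a vertex $v$. By (2), its pointers for colors dense at $v$ take $O(\rho)$ bits. Since $G$ has $O(\rho^2)$ edges, we have $|C(v)|=O(\rho)$ and
$$\sum_{c\in C(v)}k_c\le\kappa\Big(|C(v)|+\sum_c|E_c|/\rho\Big)=O(\rho\kappa).$$
So the lengths of its other pointers are independent variables, each $O(\log n)$, whose sum has expectation $O(\rho\kappa)$. By the Chernoff bound, the sum is $O(\rho\kappa)$ except with probability $e^{-\Omega(\rho\kappa/\log n)}<1/n$.

Hence some choice of samples makes all labels $O(\rho\kappa)$ bits long. Queries are answered correctly for every choice of samples. This proves Theorem 3.1. ∎

## 4 $f$ Color Faults

### 4.1 Upper Bound

The proof of Theorem 1.2 has two ingredients: labels that can be updated after faults, and an index code.

#### 4.1.1 Two-Stage Labels

An *element* is a vertex or a color. Put $|z|=1$ for a vertex $z$, and $|z|=1+|E_z|$ for a color $z$.

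**Lemma 4.1.** *Let $G$ be a colored multigraph with at most $m$ vertices and $m$ edges. Every element $z$ has a label $L(z)$, and a label $L(z\mid F_1)$ for each set $F_1$ of at most $f$ colors, all of $|z|\cdot\mathrm{polylog}(m)$ bits, such that:*

1. *$L(z\mid F_1)$ can be computed from $L(z)$ and $\{L(c):c\in F_1\}$.*
2. *If $|F_1\cup F_2|\le f$, then $L(u\mid F_1)$, $L(v\mid F_1)$ and $\{L(c\mid F_1):c\in F_2\}$ determine whether $u$ and $v$ are connected in $G-(F_1\cup F_2)$.*

The point of item 2 is that the possibly long labels of $F_1$ are no longer needed. Our decoder solves a linear system over the cycle space, as in [DP21, LPS26]. We use two known results.

**Theorem 4.2** ([EEST08]). *For every connected $m$-vertex graph with positive edge lengths, there is a distribution over spanning trees in which the expected tree distance between the endpoints of each edge is at most $\mathrm{polylog}(m)$ times its length.*

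**Theorem 4.3** ([FH21], sharpened by Knauer; see [LPS26]). *Every graph with $m$ edges has a basis of its cycle space over $\mathbb F_2$ in which each edge lies in $\mathrm{polylog}(m)$ basis cycles.*

Both extend to multigraphs: the first by keeping only the shortest of any parallel edges, and the second by subdividing edges.

*Proof of Lemma 4.1.* As in Section 2, assume that $G$ is connected.

***Choosing trees.*** Given a spanning tree $T$, let $\mathrm{cr}(e)$ be the set of non-tree edges whose fundamental cycle contains $e$. In particular, $\mathrm{cr}(e)=\{e\}$ for $e\notin T$. For any positive lengths $w$,
$$\sum_ew(e)|\mathrm{cr}(e)|=\sum_{o\notin T}w(\text{fundamental cycle of }o).$$
By Theorem 4.2, some tree makes this at most $\Lambda\sum_ew(e)$, where $\Lambda=\mathrm{polylog}(m)$. By the minimax theorem, there is a distribution over trees with $\mathbb E|\mathrm{cr}(e)|\le\Lambda$ for every $e$. This is the duality between stretch and congestion of [Räc08, AF09].

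Call a color $c$ *good* for $T$ if $\sum_{e\in E_c}|\mathrm{cr}(e)|\le4f\Lambda|E_c|$. By Markov's inequality, this has probability at least $1-1/(4f)$. By the Chernoff bound, there is a list of $q=O(\log m)$ trees such that each color fails to be good for fewer than $q/f$ of them. So any $f$ colors are all good for some tree in the list.

Every label has one entry for each tree. The entry of $L(z)$ is blank if $z$ is a color that is not good for that tree. The entry of $L(z\mid F_1)$ is blank if some color in $F_1\cup\{z\}$ is not good for it. A query uses a tree that is good for all of $F_1\cup F_2$. It remains to describe the entries for one rooted tree $T$.

***First stage.*** Identify vertices with their preorder numbers in $T$. The *record* of an edge consists of an identifier, its endpoints and, for a tree edge, the preorder interval below it. Every entry stores the number of vertices. A vertex stores its own number. A color $c$ stores, for each $e\in E_c$, the records of $e$ and of all edges in $\mathrm{cr}(e)$.

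***Second stage.*** Let $E_1$ be the set of edges with colors in $F_1$, and let $J=\bigcup_{e\in E_1}\mathrm{cr}(e)$. The labels of $F_1$ reveal $E_1$ and $J$. They also reveal the vertex sets of the *fragments*, that is, the components of $T-E_1$. Indeed, two vertices share a fragment exactly when no tree edge in $E_1$ has just one of them below it.

So the labels of $F_1$ determine the following multigraph $H$ on the vertices of $G$. It contains the edges of $J\setminus E_1$ and, for each fragment, a path through its vertices in increasing order. By a fixed rule, choose a rooted spanning forest $T_H$ of $H$ and a cycle basis $\mathcal B$ of $H$ as in Theorem 4.3.

For each edge $e\notin E_1$ of $G$, define a set $\pi(e)$ of at most two edges of $H$.

- If $e\in J$, then $\pi(e)=\{e\}$.
- If $e\notin J$ and $e\notin T$, then $\pi(e)=\emptyset$.
- If $e\in T$, consider the vertices of its fragment that lie below $e$. They are consecutive on the fragment's path, and $\pi(e)$ consists of the path edges with exactly one endpoint among them.

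The second-stage entry of a vertex holds its component in $H$ and its preorder number in $T_H$. The entry of a color $c$ holds, for each $e\in E_c\setminus E_1$:

- the identifiers of the edges in $\mathrm{cr}(e)\setminus J$;
- for each $p\in\pi(e)$, the indices of the cycles of $\mathcal B$ containing $p$, and the preorder interval below $p$ if $p\in T_H$.

These entries are computed from first-stage labels, and have the required length. This proves item 1.

***Answering queries.*** View edge sets as vectors over $\mathbb F_2$, and let $\partial Y$ be the set of odd-degree vertices of an edge set $Y$. For $R\subseteq E(H)$ and a set $O$ of non-tree edges of $G$ outside $J$, define the linear map
$$\Psi(R,O)=\{e\notin E_1:\ |R\cap\pi(e)|+|O\cap\mathrm{cr}(e)|\text{ is odd}\}.$$
It acts on single edges as follows.

- An edge of $J\setminus E_1$ is sent to itself.
- A path edge of $H$ is sent to the $T$-path between its endpoints.
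- A non-tree edge outside $J$ is sent to its fundamental cycle, which avoids $E_1$ by the definition of $J$.

Hence $\partial\Psi(R,O)=\partial R$.

Moreover, $\Psi$ is onto the edge sets of $G-E_1$. A tree edge $xy\notin E_1$ is the image of the subpath from $x$ to $y$ of its fragment's path, because it is the only subset of $T$ with boundary $\{x,y\}$. The edges of $J\setminus E_1$ are images, and every other edge is the sum of its fundamental cycle and some tree edges outside $E_1$.

Let $E_2$ be the set of edges with colors in $F_2$. Distinct vertices $u,v$ are connected in $G-E_1-E_2$ exactly when some edge set of this graph has boundary $\{u,v\}$. By the above, this happens exactly when there are $R,O$ with $\partial R=\{u,v\}$ and $\Psi(R,O)\cap E_2=\emptyset$.

If $u,v$ lie in different components of $H$, there is no such $R$. Otherwise, let $R_0$ be their path in $T_H$. The possible sets $R$ are the sums $R_0+\sum_{C\in\mathcal B}\xi_CC$. Writing $\xi_o$ for the indicator of $o\in O$, the question becomes whether the following system over $\mathbb F_2$ is solvable:
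$$\sum_{o\in\mathrm{cr}(e)\setminus J}\xi_o+\sum_{p\in\pi(e)}\Big([p\in R_0]+\sum_{C\in\mathcal B:\,p\in C}\xi_C\Big)=0\qquad\text{for all }e\in E_2\setminus E_1 .$$
An edge $p$ is in $R_0$ when it belongs to $T_H$ and has exactly one of $u,v$ below it. Thus the second-stage labels specify the whole system, which proves item 2. ∎

#### 4.1.2 An Index Code

The next lemma compresses a two-dimensional table for a reader who wants entry $(x,y)$ and already knows the rows whose index is close to $y$.

Decoding from a low-rank matrix is standard in index coding [BBJK06]. Side information defined by distances was used in [AMS12], whose graphs were applied to coded caching in [STD17]. Our matrix is related to Haviv's low-rank representations of generalized Kneser graphs [Hav18], and the rank argument is that of Croot, Lev and Pach [CLP17].

**Lemma 4.4.** *Let $d\ge1$ be an integer and $r>0$. Every table $\varphi:\{0,1\}^d\times\{0,1\}^d\to\{0,1\}^\ell$ has an encoding $\mathrm{Enc}(\varphi)$ of at most $2e^{-r^2/d}\cdot4^d\ell$ bits with the following property. Given $(x,y)$, the entry $\varphi(x,y)$ can be computed from $\mathrm{Enc}(\varphi)$ and the entries $\varphi(x',y')$ for which $x'$ is within Hamming distance $r$ of $y$.*

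*Proof.* Treating the $\ell$ bit positions separately, assume $\ell=1$ and work over $\mathbb F_2$.

Let $s_i$ be the operator on tables that exchanges the arguments $x_i$ and $y_i$, and let $\Delta_i=I+s_i$. These operators commute. Write $\Delta_S=\prod_{i\in S}\Delta_i$ and $s=\prod_{i=1}^ds_i$. Then $s=\prod_i(I+\Delta_i)=\sum_S\Delta_S$ and $s^2=I$. Consequently,
$$\varphi=sM\varphi+\sum_{|S|\le r}s\Delta_S\varphi,\qquad\text{where }M=\sum_{|S|>r}\Delta_S .$$
For $|S|\le r$, the value $(s\Delta_S\varphi)(x,y)$ is a sum of entries $\varphi(x',y')$ in which $x'$ agrees with $y$ outside $S$. The decoder knows these entries. So it suffices to store $M\varphi$, which takes $\mathrm{rank}(M)$ bits in a fixed basis of the image of $M$.

The space of tables is the $d$-th tensor power of the space spanned by $e_{00},e_{01},e_{10},e_{11}$. Give this four-dimensional space the basis
$$e_{01},\quad e_{00},\quad e_{11},\quad e_{01}+e_{10},\qquad\text{with weights }-1,\ 0,\ 0,\ +1 .$$
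In its own factor, $\Delta_i$ sends the first vector to the last and annihilates the other three.

Let the weight of a product basis vector be the sum of the weights of its factors. Then $\Delta_S$ either annihilates such a vector, or sends it to one whose weight is larger by $2|S|$. So $M$ maps all basis vectors of weight at least $-r$ into the span of those of weight greater than $r$. Hence $\mathrm{rank}(M)$ is at most the number of basis vectors whose weight exceeds $r$ in absolute value.

The weight of a uniformly random basis vector is distributed as $\mathrm{Bin}(2d,\frac12)-d$. By Hoeffding's inequality, $\mathrm{rank}(M)\le2e^{-r^2/d}\cdot4^d$. ∎

#### 4.1.3 The Labeling Scheme

We now prove Theorem 1.2. Let $m=O(n)$ bound the numbers of vertices and edges. Set
$$\gamma=1.9996,\qquad t_0=1,\quad t_1=2,\quad t_i=4\gamma^{i-2}\ \ (i\ge2),\qquad\lambda=\lfloor\log m\rfloor+1,\qquad h=\lambda/t_f .$$
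Our target length is $\tilde O(m2^{-h})=\tilde O(n^{1-1/t_f})$.

For a tuple $g$ of colors, $L_g(z)$ and $L_g(z\mid F_1)$ denote the labels that Lemma 4.1 assigns in the graph $G-g$.

**Classes.** A color $c$ has *class* $a\in\{1,\dots,\lambda\}$ if $m2^{-a}<|E_c|\le2m2^{-a}$. Class $a$ contains fewer than $2^a$ colors. Pad it with empty colors and index it by $\{0,1\}^a$. Each color stores its class and index. Vertices are said to have class $\lambda$. An element $z$ of class $a$ satisfies $|z|=O(m2^{-a})$.

Consider a query with colors $c_1,\dots,c_{f'}$ of classes $a_1\le\dots\le a_{f'}$, where $f'\le f$, and put $a_{f'+1}=\lambda$. Let $j\ge0$ be the least index with $a_{j+1}\ge t_jh$. It exists because $\lambda\ge t_{f'}h$. Write $X=t_jh$. Then
$$a_i<t_{i-1}h\quad\text{for all }i\le j, \tag{3}$$
while $u,v,c_{j+1},\dots,c_{f'}$ all have class at least $X$. We call $(a_1,\dots,a_j)$ the *profile* of the query, and we call elements of class at least $X$ *small*.

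There are $O(\lambda^f)$ profiles, and the decoder can tell the profile of its query. So it suffices to construct labels of the target length for one profile, and then concatenate over all profiles. Let $\Sigma=a_1+\dots+a_j$.

**The Uncoded Case: $h+\Sigma\le X$.** Each small element $z$ stores $L_g(z\mid\emptyset)$ for all $2^\Sigma$ tuples $g$ with classes $a_1,\dots,a_j$. This takes $\tilde O(m2^{\Sigma-X})\le\tilde O(m2^{-h})$ bits. The entries for $g=(c_1,\dots,c_j)$ answer the query. By (3), this case always applies when $j\le2$.

**The Coded Case: $h+\Sigma>X$.** Here $j\ge3$. Put $\eta=\frac1{\gamma-1}-1<0.000401$ and $A=a_1+\dots+a_{j-2}$. Summing the geometric series gives
$$h\Big(1+\sum_{i=0}^{j-1}t_i\Big)=h\Big(4+\frac{t_j-4}{\gamma-1}\Big)\le(1+\eta)X .$$
We also have
$$h\le\frac X{4\gamma}<0.1251X,\qquad \frac X2\le t_{j-1}h=\frac X\gamma<0.5002X,\qquad t_{j-2}h\ge\frac X4 .$$
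Together with (3), these give
$$h+\Sigma\le(1+\eta)X,\qquad h+A\le(\tfrac14+\eta)X<0.2505X. \tag{4}$$
Using also $h+\Sigma>X$, we get
$$a_j>(\tfrac12-\eta)X>0.4995X,\qquad A+a_{j-1}>X-h-a_j>0.374X. \tag{5}$$

Set $d=\lfloor0.312X\rfloor$ and $r=0.03d$. By (4) and (5), $A\le d\le A+a_{j-1}$ and $d\le a_j$. We may therefore split the indices of a tuple $(c_1,\dots,c_j)$ with the given classes into three parts:

- $x\in\{0,1\}^d$ consists of the indices of $g=(c_1,\dots,c_{j-2})$, followed by the first $d-A$ bits of the index of $c_{j-1}$;
- $y\in\{0,1\}^d$ consists of the first $d$ bits of the index of $c_j$;
- $\omega$ consists of the remaining bits of the indices of $c_{j-1}$ and $c_j$.

For each small element $z$ and each $\omega$, define the table
$$\varphi_{z,\omega}(x,y)=L_g\big(z\mid\{c_{j-1},c_j\}\big).$$
Its entries are padded to a common length $\ell=\tilde O(m2^{-X})$.

***Labeling.*** A small element $z$ stores:

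- **(a)** $\mathrm{Enc}(\varphi_{z,\omega})$ for every $\omega$;
- **(b)** $L_{g'}(z)$ for all $2^A$ tuples $g'$ with classes $a_1,\dots,a_{j-2}$.

Let $c$ be a color of class $a_j$ whose index begins with $y\in\{0,1\}^d$. Consider each $x'$ within distance $r$ of $y$, and let $g'$ be the tuple named by the first $A$ bits of $x'$. For each such $x'$, the color $c$ stores:

- **(c)** $L_{g'}(c')$ for every color $c'$ of class $a_{j-1}$ whose index begins with the last $d-A$ bits of $x'$;
- **(d)** $L_{g'}(c'')$ for each of the $2^d$ colors $c''$ of class $a_j$ whose index agrees with that of $c$ outside the first $d$ bits.

***Answering queries.*** The decoder reads $x,y,\omega$ from the labels of $c_1,\dots,c_j$. Fix $z\in\{u,v,c_{j+1},\dots,c_{f'}\}$.

Consider any $(x',y')$ with $x'$ within distance $r$ of $y$, and let $(g',c',c'')$ be the tuple described by $x',y',\omega$. The label of $c_j$ contains $L_{g'}(c')$ by (c), and $L_{g'}(c'')$ by (d). The label of $z$ contains $L_{g'}(z)$ by (b). By item 1 of Lemma 4.1, the decoder can compute
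$$\varphi_{z,\omega}(x',y')=L_{g'}(z\mid\{c',c''\}).$$

With all these entries and (a), Lemma 4.4 yields $\varphi_{z,\omega}(x,y)=L_g(z\mid\{c_{j-1},c_j\})$. After doing this for every such $z$, the decoder answers the query by item 2 of Lemma 4.1, applied in $G-g$.

***Length analysis.*** We have
$$\frac{r^2}d\log e=0.0009\,d\log e\ge0.000405X-1\ge\eta X-1 .$$
There are $2^{\Sigma-2d}$ values of $\omega$. By Lemma 4.4 and (4), part (a) takes
$$O\big(2^{\Sigma-\eta X}\ell\big)=\tilde O\big(m2^{\Sigma-(1+\eta)X}\big)\le\tilde O(m2^{-h})$$
bits. Part (b) takes $\tilde O(m2^{A-X})\le\tilde O(m2^{-h})$ bits, again by (4).

The binary entropy of $0.03$ is less than $0.1944$. So at most $2^{0.1944d}\le2^{0.0607X}$ strings $x'$ lie within distance $r$ of $y$.

For each $x'$, part (c) holds $2^{a_{j-1}-(d-A)}$ labels of $\tilde O(m2^{-a_{j-1}})$ bits. In total it takes $\tilde O(m2^{0.0607X+A-d})$ bits. By (4),
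$$0.0607X+A-d\le(0.0607+0.2505-0.312)X-h+1\le1-h .$$

Part (d) takes $\tilde O(m2^{0.0607X+d-a_j})$ bits in total. By (5),
$$0.0607X+d-a_j\le(0.0607+0.312-0.4995)X=-0.1268X\le-h .$$

All four parts have length $\tilde O(m2^{-h})$, which completes the proof of Theorem 1.2. ∎

### 4.2 Lower Bound

The lower bound of [PST24b] hides one bit in each bundle of $f$ parallel edges. We arrange such bundles in a permutation network, so that each vertex label takes part in recovering more information.

*Proof of Theorem 1.3.* Let $k$ be a power of two. The Beneš network [Ben64] has $k$ inputs, $k$ outputs and $O(k\log k)$ switches. Each switch joins its two incoming wires to its two outgoing wires by one of the two perfect matchings. Every permutation of $[k]$ is realized by some setting of the switches.

Represent each wire by a vertex. In each switch, join each incoming wire to each outgoing wire by a *link*. A link is a chain of $\binom kf$ *bundles*, one for each $f$-subset $F\subseteq[k]$, and a bundle consists of $f$ parallel edges.

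Take an arbitrary family of permutations $(\pi_F)$ of $[k]$, indexed by the $f$-subsets of $[k]$, and fix a setting that realizes each $\pi_F$. If the setting for $\pi_F$ does not use a link, color the edges of bundle $F$ in that link with the $f$ distinct colors of $F$. Otherwise, leave that bundle uncolored.

When the colors of $F$ fail, every bundle $F'\ne F$ keeps at least one edge. So the links used by the setting for $\pi_F$ stay connected, and every other link breaks into two dead ends. Hence input $i$ is connected to output $i'$ in $G-F$ if and only if $\pi_F(i)=i'$.

The graph has $O(k^{f+1}\log k)$ vertices. This remains true if we subdivide every edge, which makes the graph simple and lets us move the colors to the new vertices. Choose $k=\Theta((n/\log n)^{1/(f+1)})$ so that there are at most $n$ vertices, and pad with isolated vertices.

Suppose that labels have at most $B$ bits. The $3k$ labels of the inputs, outputs and colors determine the family $(\pi_F)$ through at most $k^{f+2}\le n^2/2$ queries. If each query errs with probability at most $n^{-2}$, then some fixed choice of the scheme's randomness recovers at least half of all families. Therefore
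$$2^{3k(B+1)}\ge\tfrac12\,(k!)^{\binom kf}.$$
This gives $B=\Omega(k^f\log k)=\Omega\big(n^{1-1/(f+1)}(\log n)^{1/(f+1)}\big)$. ∎

Theorem 1.1 follows from Theorem 3.1 and the case $f=1$ of Theorem 1.3.

## 5 Conclusion

We determined the worst-case label length for one color fault, and showed that $n^{1-1/2^f}$ is not the right bound for any $f\ge3$. The following questions remain.

- Is the optimal length $\tilde\Theta(n^{1-1/(f+1)})$ for every constant $f$? We neither prove nor refute this. For $f=2$ the exponent is still between $2/3$ and $3/4$, since our coded step needs three faulty colors.
- Can $t_f$ be made subexponential in $f$? We did not optimize the constant $1.9996$, and a better code in Lemma 4.4 would lower it.
- For $f=1$, is there a graph parameter that gives the optimal length for every topology up to a constant factor? The ball packing number does not, since it never exceeds $\sqrt n$.
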